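# Sharp minimax signal detection in ill-posed inverse problems over $L_q$-Sobolev classes with $L_p$ separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function is observed through a convolution operator in Gaussian white noise. Under the alternative, it lies in an $L_q$-Sobolev ball and is separated from zero in $L_p$. For finite $p$, sharp asymptotics of the minimax error probabilities appear to have been known only for $p=q=2$, even with direct observations. We obtain them for $1\le p<\infty$ and $1\le q\le\infty$, in any dimension and for any polynomial degree of ill-posedness, outside two critical surfaces. There are three zones. In two of them the asymptotics are Gaussian, with constants given by extreme problems for stationary random fields and for sparse systems of bumps. In the third there is a sharp separation rate, whose constant is the best constant in a Gagliardo–Nirenberg inequality. The exact price of adaptation to unknown smoothness is also found.

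## 1. Introduction

Suppose that an unknown function $f$ on the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$ is observed in the Gaussian white noise model (GWNM)
$$dY_\varepsilon(x)=Af(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb T,\tag{1.1}$$
where $A$ is a known operator and $\varepsilon\to0$. The detection problem is to test $f=0$ against smooth functions bounded away from zero. The separation rate gives the order of the smallest detectable signal. Sharp asymptotics give the limits of the error probabilities themselves.

Sharp results usually come from the singular value decomposition of $A$, with both smoothness and separation expressed in its coordinates. Ermakov [5] treated ellipsoids in this way, and Ingster and Suslina [10, 11] treated $l^q$-bodies with an $l^p$-ball removed. Ingster, Sapatinas and Suslina [9] developed this theory for ill-posed problems, including adaptation. See [8] for several dimensions and [13] for nonasymptotic rates.

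A coordinate body is a Sobolev ball only if $q=2$, and a coordinate norm is an $L_p$-norm only if $p=2$. Otherwise one has only equivalent wavelet norms, which yield rates but lose the constants [7, 11, 14, 17]. Lepski and Tsybakov [15] found exact constants for separation in the supremum norm, where the least favorable signal is a single bump; see also [4]. Recent results for general sets of alternatives [1, 12, 16] hold up to constant or logarithmic factors. To our knowledge, sharp asymptotics were not known even for a Lipschitz function observed directly and separated from zero in $L_1$ or $L_2$.

We solve this problem in the function space itself, for mildly ill-posed convolution operators. The main step is a localization lemma. It shows that a signal which escapes some crude preliminary tests can be filtered and cut into compactly supported pieces, with an arbitrarily small change in both of its norms. The filter and the cutoff do not depend on the signal, so they can be applied to the data.

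Several ingredients are borrowed. Product priors, the associated test statistics and the convexity argument connecting them are due to Ingster [7, 11]. The preliminary tests are variants of the wavelet tests of [11, 14]. The use of homogeneity follows Donoho and Low [3].

Section 2 states the problem and Section 3 describes the answer. Sharp asymptotics are given in Section 4 and adaptivity is studied in Section 5. The proofs of the theorems are in Section 6.

## 2. Signal detection in the GWNM: The minimax framework

A *symbol of order $m$* is a smooth, nowhere vanishing map $R:\mathbb R^d\setminus\{0\}\to\mathbb C^\nu$ such that $R(t\xi)=t^mR(\xi)$ for $t>0$ and $R(-\xi)=\overline{R(\xi)}$. The same letter denotes the Fourier multiplier, on $\mathbb R^d$ or on a torus. If $m>0$, we put $R(0)=0$. The kernel of $R$ is then smooth off the origin and is $O(|x|^{-d-m})$ there, so $R$ acts on bounded functions with bounded derivatives.

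Let $P$ be a scalar symbol of order $\beta\ge0$, with $P=1$ if $\beta=0$. We assume that
$$Ae^{2\pi ik\cdot x}=b_ke^{2\pi ik\cdot x},\qquad b_{-k}=\overline{b_k}\neq0,\qquad |b_kP(2\pi k)|\to1\ \text{ as }|k|\to\infty .$$
This covers direct observation, fractional integration, Riesz potentials and deconvolution with kernels such as the Laplace density.

Let $L$ be a symbol of order $s>0$, for example $\nabla^s$ or $(-\Delta)^{s/2}$. Put $Q=LP$ and $m=s+\beta$. We test $H_0:f=0$ against
$$H_1:\ f\in\Theta(r_\varepsilon)=\Big\{f\in L_2(\mathbb T):\ \int f=0,\ \|Lf\|_q\le1,\ \|f\|_p\ge r_\varepsilon\Big\}.\tag{2.1}$$
The choice $L=\nabla^s$, $q=\infty$ gives the Hölder classes of integer order. Throughout,
$$1\le p<\infty,\qquad 1\le q\le\infty,\qquad s>d/q-d/p,\qquad m>d/q-d/2.\tag{2.2}$$
The last two conditions are those for compact embedding of the class in $L_p$ and of its image in $L_2$.

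Tests may be randomized. We write $\beta_\varepsilon(r_\varepsilon,\alpha)$ for the minimax type II error at level $\alpha\in(0,1)$, and $\gamma_\varepsilon(r_\varepsilon)=\inf_\alpha(\alpha+\beta_\varepsilon(r_\varepsilon,\alpha))$ for the minimax total error. The sharp asymptotics are of *Gaussian type* if
$$\beta_\varepsilon(r_\varepsilon,\alpha)=\Phi(H^{(\alpha)}-u_\varepsilon)+o(1),\qquad \gamma_\varepsilon(r_\varepsilon)=2\Phi(-u_\varepsilon/2)+o(1),\tag{2.3}$$
where $\Phi$ is the standard normal distribution function and $\Phi(H^{(\alpha)})=1-\alpha$. A family $r_\varepsilon^*$ is a *sharp separation rate* if $\gamma_\varepsilon(r_\varepsilon)\to0$ when $\liminf r_\varepsilon/r^*_\varepsilon>1$, and $\gamma_\varepsilon(r_\varepsilon)\to1$ when $\limsup r_\varepsilon/r_\varepsilon^*<1$.

## 3. Minimax signal detection over function classes: A short description of the main results

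The answer depends on the signs of
$$I=\Big(\frac1p-\frac12\Big)\Big(m+\frac d4\Big)-\Big(\frac1q-\frac12\Big)\Big(\beta+\frac d4\Big),\qquad \lambda=\frac{m+d/2}{p}-\frac{\beta+d/2}{q}.$$
By (2.2), $\lambda>I$. Table 1 defines three zones and a function $e(t)$ in each. Set
$$\sigma_0=\beta+e(p),\qquad \sigma_1=m+e(q),\qquad \vartheta=\sigma_0/\sigma_1 .$$
The separation rate is $\bar\varepsilon^{\,1-\vartheta}$.

**Table 1.** *The three zones*

| Zone | Condition | $e(t)$ | $\bar\varepsilon$ | $\rho$ |
|---|---|---|---|---|
| Dense | $I>0$ | $d/4$ | $\varepsilon$ | $2/(1-\vartheta)$ |
| Sparse | $I<0<\lambda$ | $d/2-d/(2t)$ | $\varepsilon$ | $(1/p-\vartheta/q)^{-1}$ |
| Degenerate | $\lambda<0$ | $d/2-d/t$ | $\varepsilon\sqrt{(2d/\sigma_1)\log\varepsilon^{-1}}$ | – |

The value $p=1$ always belongs to the dense zone. Direct calculation gives $0<\sigma_0<\sigma_1$ and, in the three zones respectively,
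$$\frac1p>\frac\vartheta q+\frac{1-\vartheta}2,\qquad\quad \frac\vartheta q<\frac1p<\frac\vartheta q+\frac{1-\vartheta}2,\qquad\quad \frac1p<\frac\vartheta q.\tag{3.1}$$

In the dense zone, the least favorable signal is a weak, rapidly oscillating random field. In the sparse zone, it is a collection of isolated bumps with signal-to-noise ratios of order one. In the degenerate zone, it is one large bump. The same zones occur for coordinate bodies [10], where only the heights and the probabilities of the nonzero coordinates are optimized. Here the shapes must be optimized too.

## 4. Minimax signal detection over function classes: Sharp asymptotics

### 4.1. A general result

In the dense zone, consider the extreme problem
$$U^2=\inf\ \frac12\int_{\mathbb R^d}\big(E\,Z(0)Z(x)\big)^2dx,\qquad \|PZ(0)\|_{L_p(\mathbb P)}\ge1,\quad \|QZ(0)\|_{L_q(\mathbb P)}\le1.\tag{4.1}$$
The infimum is over stationary random fields $Z$ on $\mathbb R^d$ such that $Z$ and each of its derivatives are bounded by constants.

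For a finitely supported positive measure $\Lambda$ on $C_c^\infty(\mathbb R^d)$, write $\|R\varphi\|_{t,\Lambda}=(\int\|R\varphi\|_t^t\,\Lambda(d\varphi))^{1/t}$, with the maximum over the support if $t=\infty$. In the sparse zone, consider
$$U^2=\inf_\Lambda\iint\!\!\int_{\mathbb R^d}\big(\cosh\langle\varphi,\tilde\varphi(\cdot-x)\rangle-1\big)\,dx\,\Lambda(d\varphi)\Lambda(d\tilde\varphi),\qquad \|P\varphi\|_{p,\Lambda}\ge1,\quad\|Q\varphi\|_{q,\Lambda}\le1.\tag{4.2}$$
We call the quantities minimized in (4.1) and (4.2) *energies*. In the degenerate zone, put
$$K=\sup_{0\ne\varphi\in C_c^\infty(\mathbb R^d)}\frac{\|P\varphi\|_p}{\|\varphi\|_2^{1-\vartheta}\|Q\varphi\|_q^{\vartheta}}.\tag{4.3}$$

**Theorem 4.1.** *Assume (2.2).*

(a) *In the dense and sparse zones, $0<U<\infty$. For every family $r_\varepsilon$, the sharp asymptotics (2.3) hold with*
$$u_\varepsilon=U\,\big(r_\varepsilon/\varepsilon^{1-\vartheta}\big)^{\rho}.\tag{4.4}$$

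(b) *In the degenerate zone, $0<K<\infty$, and $r^*_\varepsilon=K\bar\varepsilon^{\,1-\vartheta}$ is a sharp separation rate.*

The proof is given in Sections 6.1–6.5.

**Remark 4.1.** We do not treat $p=\infty$ or the surfaces $I=0$ and $\lambda=0$. The surface $I=0$ contains the known case $p=q=2$. We do not have closed expressions for $U$ and $K$ in general.

### 4.2. Application to the Lipschitz class

Let $d=1$, let $A$ be the identity, and take $L=d/dx$, $q=\infty$, $p=2$.

**Corollary 4.2.** *The asymptotics (2.3) hold with $u_\varepsilon=U\varepsilon^{-2}r_\varepsilon^{5/2}$, where $0.918<U<0.965$.*

*Proof.* Here $I=1/8$. A field of finite energy has a spectral density $g$, and its energy is $\pi\int g^2$. The constraints imply $\int g\ge1$ and $\int\xi^2g\le1$. Among probability densities with second moment at most $V$, the Epanechnikov density minimizes $\int g^2$, with value $3/(5\sqrt{5V})$. Hence $U^2\ge3\pi/(5\sqrt5)$.

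Now let $g$ be the Epanechnikov density with $V=\pi^2/12$. Let $Z$ be a triangular wave with slopes $\pm1$, uniform phase and angular frequency $|\xi|$, where $\xi$ has density $\xi^2g(\xi)/V$. Given $\xi$, its mean square is $V/\xi^2$, so $EZ(0)^2=1$. Its spectral density is a convex combination of the functions $k^{-1}g(\cdot/k)$, $k\ge1$, so its energy is at most $\pi\int g^2=6\sqrt3/(5\sqrt5)$. Deleting the waves of small frequency and mollifying makes $Z$ bounded and smooth. These operations preserve the Lipschitz bound, reduce the energy, and change $EZ(0)^2$ arbitrarily little. The scaling relation (6.2) below completes the proof. ∎

### 4.3. Application to an $L_2$-Sobolev ball with $L_p$ separation

In the same model, take $q=2$. The problem is dense for $p<2$, sparse for $2<p<6$ and degenerate for $p>6$. In the last case,
$$r_\varepsilon^*=K\big(\varepsilon\sqrt{2\log\varepsilon^{-1}}\big)^{1/2+1/p}.$$
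Here $K$ is the classical constant of Sz.-Nagy, namely the value of the ratio (4.3) at $\varphi(x)=(\cosh x)^{-2/(p-2)}$.

## 5. Minimax signal detection over function classes: Adaptivity and sharp optimality

Let $L=(-\Delta)^{s/2}$, where $s$ is known only to lie in $\Sigma=[s_1,s_2]$, $0<s_1<s_2$. Assume that all $s\in\Sigma$ satisfy (2.2) and belong to the same zone. Let $\gamma_\varepsilon(\Sigma)$ be the minimax total error against the union over $s\in\Sigma$ of the sets (2.1), with radii $r_\varepsilon(s)$. Define $u_\varepsilon(s)$ and $r_\varepsilon^*(s)$ as in Theorem 4.1, and put $u^{\rm ad}_\varepsilon=\sqrt{2\log\log\varepsilon^{-1}}$.

**Theorem 5.1.**

(a) (Lower bounds.) *In the dense and sparse zones, if $\limsup\sup_{s}u_\varepsilon(s)/u_\varepsilon^{\rm ad}<1$, then $\gamma_\varepsilon(\Sigma)\to1$.*

(b) (Upper bounds.) *In these zones, if $\liminf\inf_su_\varepsilon(s)/u^{\rm ad}_\varepsilon>1$, then $\gamma_\varepsilon(\Sigma)\to0$.*

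(c) *In the degenerate zone, adaptation is free: if $\liminf\inf_sr_\varepsilon(s)/r_\varepsilon^*(s)>1$, then $\gamma_\varepsilon(\Sigma)\to0$.*

The proof is given in Section 6.6. The order of this payment was discovered by Spokoiny [17]. For coordinate bodies, see [11, Chapter 7] and [9].

## 6. Proofs

### 6.1. Rescaling and analytic tools

Let $\kappa=1$ for Theorem 4.1 and $\kappa=u_\varepsilon^{\rm ad}$ for Theorem 5.1. For large $N$, put $n=N^d$ and, in the three zones respectively,
$$(z,v)=(\kappa^{1/2}n^{-1/4},\,n),\qquad (1,\,\kappa\sqrt n),\qquad(\sqrt{2\log n},\,1).$$
Write $f=PG$ with $\int G=0$. Define $h$ on $\mathbb T_N=\mathbb R^d/N\mathbb Z^d$ by $G(x)=\varepsilon z\sqrt n\,h(Nx)$, and put $|h|_t=v^{-1/t}\|h\|_t$. Then
$$\|f\|_p=\varepsilon zN^{\beta+d/2}(v/n)^{1/p}|Ph|_p,\qquad \|Lf\|_q=\varepsilon zN^{m+d/2}(v/n)^{1/q}|Qh|_q .$$
Choose $N$ so that the coefficient of $|Qh|_q$ tends to one. We may take $N$ to be a multiple of any fixed $\ell$, so that $\mathbb T_N$ splits into cubes $B$ of side $\ell$, called *blocks*. The alternative becomes
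$$|Ph|_p\ge a+o(1),\qquad |Qh|_q\le1+o(1).\tag{6.1}$$
Here $u_\varepsilon=\kappa Ua^\rho$ in the first two zones, and $r_\varepsilon=a\bar\varepsilon^{\,1-\vartheta}$ in the third. By monotonicity in $r_\varepsilon$, it suffices to consider a fixed $a\in(0,\infty)$.

We now observe $zh$ in Gaussian noise with independent Fourier coefficients. Their variances are bounded, and are $1+o(1)$ at frequencies $|\xi|\gg1/N$. We use the following *contraction principle*. If $T$ is a linear contraction between Hilbert spaces, an observation of $g$ in unit white noise can be converted into such an observation of $Tg$. One applies $T$ and adds independent noise of covariance $\mathrm{Id}-TT^*$.

If the two bounds $1$ in (4.1) or (4.2) are replaced by $a$ and $c$, the infimum becomes
$$U^2(a/c^\vartheta)^{2\rho}.\tag{6.2}$$
In (4.1), this follows on replacing $Z$ by $tZ(\cdot/b)$. In (4.2), replace $\varphi$ by $b^{-d/2}\varphi(\cdot/b)$ and multiply $\Lambda$ by $tb^{-d/2}$. The same scalings show that $U<\infty$.

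Let $\Delta_j$, $j\in\mathbb Z$, be smooth Littlewood–Paley projections. We use Bernstein's inequalities, standard bounds for Meyer wavelets [6], and the following two standard facts. For a symbol $R$ of order $m>0$,
$$\|R\Delta_jw\|_t\asymp2^{jm}\|\Delta_jw\|_t,\qquad 1\le t\le\infty .$$
If $w$ has spectrum in $|\xi|\le b$ and $b\ell\ge1$, the Plancherel–Pólya inequality gives
$$\sum_B\sup_B|w|^t\le Cb^d\|w\|_t^t.\tag{6.3}$$

Let $\Psi_\Omega$ be the dilate of convolution with a fixed even Schwartz probability density, with multiplier supported in $|\xi|\le\Omega$. Let $S_\omega$ be the dilate of a fixed smooth even multiplier with values in $[0,1]$, equal to one for $|\xi|\le\omega$ and to zero for $|\xi|\ge2\omega$. Our filter is the $L_2$-contraction
$$\Pi=\Psi_\Omega(1-S_\omega).$$
Given $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, let $\chi_B$ be its copy scaled to the block $B$. Functions on different blocks are identified by translation.

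Suppose that each $\varphi_B$ is supported in $B$, at distance at least $c\ell$ from its boundary. Split a symbol of order $m>0$ as $R=R'+R''$. Here the kernel of $R'$ is supported in $|x|\le c\ell$, and the kernel of $R''$ has $L_1$-norm at most $c_R/2$, with $c_R=C(c\ell)^{-m}$. The functions $R'\varphi_B$ have disjoint supports. Thus, for $w=\sum_B\varphi_B$,
$$\Big|\,\|Rw\|_t-\Big(\sum_B\|R\varphi_B\|_{L_t(\mathbb R^d)}^t\Big)^{1/t}\Big|\le c_R\|w\|_t .\tag{6.4}$$
If $\beta=0$, this holds for $P$ with $c_P=0$.

**Lemma 6.1.** *Let $R$ have order $m>0$, let $D>2m$ be an integer, and put $\mu=\min(m,1)/4$. Suppose that $\ell\ge1$ and $\|\nabla^i\tilde\chi\|_\infty\le C\ell^{-i}$ for $0\le i\le D$. Then*
$$\|R(\tilde\chi w)-\tilde\chi Rw\|_t\le C'\ell^{-\mu}\|w\|_{W_t^D},\qquad1\le t\le\infty .$$
*If $w$ has spectrum in $|\xi|\le b$ and $b\ell\ge1$, the right side may be replaced by $C'b^m(b\ell)^{-\mu}\|w\|_t$.*

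*Proof.* The kernel of $R\Delta_j$ is $2^{j(m+d)}k(2^jx)$, with $k$ a Schwartz function. Also $|\tilde\chi(x)-\tilde\chi(x')|\le C(|x-x'|/\ell)^{2\mu}$. Therefore
$$\|[R\Delta_j,\tilde\chi]w\|_t\le C2^{j(m-2\mu)}\ell^{-2\mu}\|w\|_t,$$
which is summable over $j<0$. For $j\ge0$, both terms of the commutator are also bounded by $C2^{j(m-D)}\|w\|_{W^D_t}$, and the geometric mean of the two bounds is summable. The last assertion follows by dilation and Bernstein's inequality. ∎

### 6.2. Lower bounds

We construct a random $h=\sum_B\varphi_B$ that satisfies (6.1), with a fixed positive margin, with probability tending to one. In the first two zones, fix any $u>Ua^\rho$. Signs $\pm$ below are independent and equiprobable.

*Dense zone.* By (6.2), there is a field $Z$ of energy less than $u^2$ with $\|PZ(0)\|_{L_p(\mathbb P)}>a$ and $\|QZ(0)\|_{L_q(\mathbb P)}<1$. Put $\varphi_B=\pm\chi_BZ_B$, where the $Z_B$ are independent copies of $Z$. For $R=P,Q$, the splitting of $R$ and Lemma 6.1 show that $Rh-\sum_B\pm\chi_BRZ_B$ tends to zero uniformly as $\ell\to\infty$. Choose $\chi$ equal to one on most of the cube, and then $\ell$ large. The law of large numbers gives the constraints. For independent copies $\varphi,\tilde\varphi$ of $\varphi_B$,
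$$\frac1{2\ell^d}E\langle\varphi,\tilde\varphi\rangle^2\le\frac12\int\big(EZ(0)Z(x)\big)^2dx<u^2.\tag{6.5}$$

*Sparse zone.* Take $\Lambda$ of energy less than $u^2$, with $\|P\varphi\|_{p,\Lambda}>a$ and $\|Q\varphi\|_{q,\Lambda}<1$. Let $|\Lambda|$ be its mass. Make each block active independently, with probability $|\Lambda|\ell^dv/n$. In an active block, place a translate of $\pm\varphi$, where $\varphi$ has law $\Lambda/|\Lambda|$. Its position is uniform on the concentric cube of side $(1-3c)\ell$. For small $c$ and then large $\ell$, the constraints follow from (6.4) and the law of large numbers. If $\Lambda'$ is $|\Lambda|$ times the law of an active $\varphi_B$, then
$$\ell^d\iint(\cosh\langle\varphi,\tilde\varphi\rangle-1)\,d\Lambda'd\Lambda'<u^2,\tag{6.6}$$
because the left side is at most $(1-3c)^{-d}$ times the energy of $\Lambda$.

*Degenerate zone.* Let $a<K$. By scaling, there is $\varphi\in C_c^\infty$ with $\|P\varphi\|_p>a$, $\|Q\varphi\|_q<1$ and $\|\varphi\|_2<1$. Place it at the center of one uniformly chosen block. For large $\ell$, (6.4) gives the constraints.

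*Passage to the original model.* Replace $h$ by $\Pi h$, with $\Omega=1/\omega=\log\varepsilon^{-1}$. This function has mean zero. We check that the two norms change by $o_P(1)$.

All norms $|\nabla^ih|_t$ are $O_P(1)$. Moreover $|(1-\Psi_\Omega)Rh|_t\le C\Omega^{-1}|\nabla Rh|_t$, and $|S_\omega Rh|_t\le C\omega^m|h|_t$ if $R$ has order $m>0$. This leaves only $P=1$. In that case $E|S_\omega h|_2^2\le C\omega^d$, since the signs are independent or there is only one bump. Interpolation with $t=1$ or $t=\infty$ gives $|S_\omega h|_p=o_P(1)$ for $p>1$. If $p=1$, the zone is dense and $|\cdot|_1\le|\cdot|_2$.

Multiply $\Pi h$ by a suitable factor $1-o(1)$. By the contraction principle, its observation in the original model can then be simulated from an observation of $zh$ in unit white noise. It suffices to bound the errors in the latter experiment.

In the first two zones, its likelihood ratio is $\mathcal L=\prod_B(1+X_B)$. Under the null hypothesis the $X_B$ are i.i.d. and centered, with
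$$EX_B^2=E\cosh(z^2\langle\varphi,\tilde\varphi\rangle)-1,\qquad E|X_B|^3=O(\kappa^3n^{-3/2}).$$
By (6.5) and (6.6), $\sum_BEX_B^2\sim\kappa^2\bar u^2$ for some $\bar u<u$. For $\kappa=1$, Lyapunov's theorem and Taylor expansion give $\log\mathcal L\Rightarrow\mathcal N(-\bar u^2/2,\bar u^2)$. The Neyman–Pearson lemma now gives the lower bounds in (2.3), on letting $u\downarrow Ua^\rho$.

For the degenerate zone, we use a standard truncation. Let $\mathcal L_i=d\mathbb P_i/d\mathbb P_0$, $i\le J$, be independent under $\mathbb P_0$. Truncating them at $\delta J$ and bounding the variance gives
$$E_0\Big|J^{-1}\sum_i\mathcal L_i-1\Big|\le\sqrt\delta+2\max_i\mathbb P_i(\mathcal L_i>\delta J).\tag{6.7}$$
Here $J=n/\ell^d$, and $\log\mathcal L_i=(\|\varphi\|_2^2+o_P(1))\log n$ under $\mathbb P_i$. Hence $\gamma_\varepsilon\to1$.

### 6.3. Preliminary tests

Put $d'=0$ in the dense zone and $d'=d$ otherwise.

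**Lemma 6.2.** *There are $\eta>0$, $t^*\in[2,\infty]$ and $1\le p_1\le p<p_2$, with $p_1<p$ outside the dense zone, for which the following holds. Given $\delta>0$, there are $M<\infty$ and a test $\psi_0$ such that, for large $N$, its size is at most $\delta$, and its power is at least $1-\delta$ at every $h$ with $|Qh|_q\le2$ that violates one of the bounds*
$$2^{j\beta}|\Delta_jh|_t\le M2^{-\eta|j|},\qquad j\in\mathbb Z,\quad p_1\le t\le p_2,\tag{6.8}$$
$$2^{jm}|\Delta_jh|_{t^*}\le M2^{j(\eta+d'/q)},\qquad j\le0.\tag{6.9}$$

We call $h$ *regular* if it satisfies (6.8) and (6.9).

*Proof.* Take $t^*=2$ in the dense zone and $t^*=\infty$ in the degenerate zone. In the sparse zone, (3.1) shows that $1/p=\vartheta/q+(1-\vartheta)/t_0$ for some $t_0\in(2,\infty)$. Take an even integer $t^*>t_0$ with $m+e(t^*)>d/q$, which is possible by (2.2). In all zones, $m+e(t^*)>d'/q$.

Add noise to the data to make it white, of constant intensity. Let $\theta_{ji}$ be the periodized Meyer wavelet coefficients of $zh$ at frequencies of order $2^j$, and let $y_{ji}$ be the observed coefficients. There are $n_j\asymp2^{jd}n$ of them. Fix a small $\zeta>0$.

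If $t^*<\infty$, let $\psi_0$ reject when, for some $j$,
$$T_j:=\sum_i\big(y_{ji}^{t^*}-E_0y_{ji}^{t^*}\big)>M_1\kappa2^{\zeta|j|}\sqrt{n_j}.\tag{6.10}$$
Put $D_j=\sum_i(\theta_{ji}^2+\theta_{ji}^{t^*})$. Then $ET_j\ge cD_j$ and
$$\operatorname{Var}T_j\le C\sum_i\big(1+\theta_{ji}^{2t^*-2}\big)\le C\big(n_j+D_j^{2-2/t^*}\big).$$
For large $M_1$, Chebyshev's inequality bounds the size by $\delta$. It also gives power at least $1-\delta$, unless $D_j\le CM_1\kappa2^{\zeta|j|}\sqrt{n_j}$ for all $j$. Note that $\sum_i|\theta_{ji}|^t\le D_j$ for $2\le t\le t^*$.

If $t^*=\infty$, reject when $|y_{ji}|>M_1z2^{\zeta|j|}$ for some $j,i$. For large $M_1$ the size is $O(1/n)$. The power tends to one uniformly over signals for which some $|\theta_{ji}|$ exceeds twice its threshold.

The $L_t$-norm of the $j$th wavelet level is at most $C2^{jd(1/2-1/t)}(\sum_i|\theta_{ji}|^t)^{1/t}$, and $\Delta_jh$ involves boundedly many adjacent levels. Put $V_j(t)=2^{-je(t)}|\Delta_jh|_t$. If the power is less than $1-\delta$, we conclude that
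$$V_j(t')\le C2^{\zeta|j|},\qquad V_j(q)\le C2^{-j\sigma_1}.$$
The first bound holds for $t'=2$, for $t'\in[2,t^*]$ and for $t'=\infty$, in the three zones respectively. The second follows from $|Qh|_q\le2$. The first bound with $t'=t^*$ gives (6.9) when $\zeta$ and $\eta$ are small.

For $0<\theta<1$, Hölder's inequality gives $V_j(t)\le CV_j(q)^\theta V_j(t')^{1-\theta}$ when $1/t=\theta/q+(1-\theta)/t'$. In the dense zone, this extends to smaller $t$, because $|\cdot|_t$ is increasing in $t$. In the degenerate zone, it extends to larger $t$, by Bernstein's inequality. By (3.1), it is therefore available for all $(\theta,t)$ near $(\vartheta,p)$ with $t\ge1$. It yields
$$2^{j\beta}|\Delta_jh|_t\le C2^{\zeta|j|}\,2^{j(e(t)-e(p)+(\vartheta-\theta)\sigma_1)}.$$
Take $\theta$ slightly above $\vartheta$ for $j\ge0$ and slightly below it for $j<0$. Then take $\zeta$ and $p_2-p_1$ small. This proves (6.8). ∎

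A regular $h$ has $|Ph|_p\le CM$. Thus, for large $a$, the test $\psi_0$ alone has total error at most $2\delta$. Comparison with Section 6.2 shows that $U>0$ and $K<\infty$.

### 6.4. Localization

Fix an integer $D>2m$. Given $\delta,\ell,\chi$ and $C_1$, let $\mathcal F$ consist of the finitely supported positive measures $\Lambda$ with the following properties.

1. They are carried by smooth functions supported in $\operatorname{supp}\chi(\cdot/\ell)$, with $C^D$-norm at most $C_1$.
2. Their mass is at most $\ell^{-d}$ in the dense zone, and at most $C_1$ otherwise.
3. They satisfy
$$\|P\varphi\|_{p,\Lambda}\ge a-\delta,\quad \|Q\varphi\|_{q,\Lambda}\le1+\delta,\quad c_P\|\varphi\|_{p,\Lambda}\le\delta,\quad c_Q\|\varphi\|_{q,\Lambda}\le\delta.\tag{6.11}$$

The set $\mathcal F$ is convex and does not depend on $N$.

**Lemma 6.3.** *Given $M$ and $0<\delta<\min(a,1)$, one can choose $\Omega,\omega,\ell,\chi,C_1$ so that the following holds for large $N$. Let $h$ be regular and satisfy (6.1). Shift the grid of blocks uniformly at random, and put $\varphi_B=\chi_B\Pi h$. With probability at least $1-\delta$, there is a set $\mathcal G$ of blocks such that the measure $\Lambda_h$, which gives mass $1/v$ to each $\varphi_B$ with $B\in\mathcal G$, belongs to $\mathcal F$.*

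*Proof.* Put $w=\Pi h$ and $\delta_1=\delta/10$. The order in which the parameters are chosen matters.

*Step 1: choice of $\Omega$.* By (6.8), $|Pw|_t\le C_0$ for $p_1\le t\le p_2$, uniformly in $\Omega$ and $\omega$. Also
$$|Ph-Pw|_p\le CM\sum_j2^{-\eta|j|}\big(\min(1,2^j/\Omega)+\mathbf 1_{\{2^j\le4\omega\}}\big).$$
Fix $\Omega$ so that this is at most $\delta_1$ for all small $\omega$. By Hölder's inequality with exponent $p_2$, there is $\delta_2>0$, independent of $\omega$, such that
$$|\mathbf 1_EPw|_p\le\delta_1\quad\text{whenever }E\text{ has volume at most }\delta_2v.\tag{6.12}$$

*Step 2: choice of $\chi$.* Let $E_1=\{\sum_B\chi_B<1\}$. The mean of $|\mathbf 1_{E_1}Pw|_p^p$ over the shift is at most $C_0^p$ times the measure of $\{\chi<1\}$ in the unit cube. Fix $\chi$ so that $|\mathbf 1_{E_1}Pw|_p\le\delta_1$ with probability at least $1-\delta$. Consider such a shift from now on.

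*Step 3: choice of $\Gamma=\ell\omega$.* For any set $\mathcal G$ of blocks, put $\chi_{\mathcal G}=\sum_{B\in\mathcal G}\chi_B$. We have $2^{jm}|\Delta_jw|_q\le C$, and $\Delta_jw=0$ if $2^j<\omega/2$. Lemma 6.1 gives
$$|[Q,\chi_{\mathcal G}]w|_q\le C\sum_{2^j\ge\omega/2}(2^j\ell)^{-\mu}\le C\Gamma^{-\mu},\qquad c_Q|w|_q\le C\Gamma^{-m}.$$
If $\beta>0$, (6.8) gives the analogous bounds for $P$ in $|\cdot|_p$. If $\beta=0$, those two quantities vanish. Fix $\Gamma\ge2$ so that all four are at most $\delta_1$. This choice does not depend on $\omega$ or $\mathcal G$.

*Step 4: discarding small blocks.* In the dense zone, let $\mathcal G_0$ contain all blocks. Otherwise, fix $\tau_0>0$ with $\tau_0^{p-p_1}C_0^{p_1}\le\delta_1^p$, and let $\mathcal G_0$ contain the blocks where $\sup_B|Pw|>\tau_0$. The restriction of $Pw$ to the other blocks has $|\cdot|_p$-norm at most $\delta_1$. Outside the dense zone, (6.3) gives $\#\mathcal G_0\le C_2v$, with $C_2$ independent of $\omega$. In every zone, taking $C_2\ge1$, the volume of $\mathcal G_0$ is at most $C_2\ell^{d'}v$.

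*Step 5: choice of $\omega$.* Write
$$Qw=\Psi_\Omega Qh-w_0,\qquad w_0=\Psi_\Omega S_\omega Qh.$$
By (6.9), $|w_0|_{t^*}\le C\omega^{\eta+d'/q}$. Put $\tau=\delta_1(C_2\ell^{d'})^{-1/q}$. Since $\ell=\Gamma/\omega$, this is a constant times $\omega^{d'/q}$. Remove from $\mathcal G_0$ the blocks where $\sup_B|w_0|>\tau$. If $t^*<\infty$, (6.3) bounds their total volume by
$$C\Gamma^dv\,\big(|w_0|_{t^*}/\tau\big)^{t^*}\le Cv\,\omega^{\eta t^*}.$$
If $t^*=\infty$, there are no such blocks for small $\omega$. Fix $\omega$ so that the removed volume is at most $\delta_2v/2$.

*Step 6: choice of $C_1$.* The filter is now fixed, so (6.8) bounds $|\nabla^iw|_p$ for $i\le D$. By (6.3), for large $C_1\ge C_2$, the blocks with $\|\varphi_B\|_{C^D}>C_1$ have total volume at most $\delta_2v/2$. Remove these too, and call the remaining set $\mathcal G$.

The operator $\Psi_\Omega$ is a contraction in $L_q$, and $|\chi_{\mathcal G}w_0|_q\le\delta_1$ by Step 5. Together with Step 3, this gives
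$$|Q(\chi_{\mathcal G}w)|_q\le1+2\delta_1+o(1).$$
Steps 1–4 and (6.12) give
$$|P(\chi_{\mathcal G}w)|_p\ge a-5\delta_1-o(1).$$
Now (6.4) and Step 3 yield (6.11). The remaining conditions hold by construction. ∎

### 6.5. Upper bounds

We reject if either $\psi_0$ or the main test below rejects. It remains to control the main test for regular $h$ and shifts as in Lemma 6.3. If $\mathcal F$ is empty, there are no such $h$ and no main test is needed.

The map $h\mapsto(\chi_B\Pi h)_B$ is an $L_2$-contraction and involves only frequencies above $\omega$. By the contraction principle, we can generate observations $y_B$ of $(1-o(1))z\varphi_B$ in independent unit white noises.

*Dense and sparse zones.* Put $F(t)=t^2/2$ and $F(t)=\cosh t-1$, respectively. The form
$$(\Lambda,\Lambda')=\ell^d\iint F(\langle\varphi,\tilde\varphi\rangle)\,\Lambda(d\varphi)\Lambda'(d\tilde\varphi)$$
is positive semidefinite. Let $\|\cdot\|$ be its seminorm and let $u_0=\inf_{\mathcal F}\|\Lambda\|$. We claim that, for $\delta<a/2$,
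$$u_0\ge U\big((a-2\delta)/(1+2\delta)^\vartheta\big)^\rho.\tag{6.13}$$

For $\Lambda\in\mathcal F$, the function
$$\mathcal C(x)=\iint F(\langle\varphi,\tilde\varphi(\cdot-x)\rangle)\,d\Lambda\, d\Lambda$$
is positive definite and vanishes outside $(-\ell,\ell)^d$. Its $\ell$-periodization is also positive definite, and so is bounded by its value $\mathcal C(0)$ at the origin. Hence $\int\mathcal C\le\ell^d\mathcal C(0)=\|\Lambda\|^2$. In the sparse zone, $\int\mathcal C$ is the energy of $\Lambda$, and (6.13) follows from (6.2).

In the dense zone, complete $\ell^d\Lambda$ to a probability measure by adding mass at the zero function. Fill the blocks of $\mathbb R^d$ with independent draws from it, with random signs, and shift the result uniformly. This gives a stationary field $Z$ with
$$EZ(0)Z(x)=\int\langle\varphi,\varphi(\cdot+x)\rangle\,d\Lambda .$$
By Plancherel's identity, its energy is $\int\mathcal C$. The splitting used for (6.4), together with (6.11), gives $\|PZ(0)\|_{L_p(\mathbb P)}\ge a-2\delta$ and $\|QZ(0)\|_{L_q(\mathbb P)}\le1+2\delta$. Again (6.13) follows.

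The set $\mathcal F$ is convex and bounded. In the Hilbert completion, the point $\Lambda_0$ of least norm in its closure satisfies $(\Lambda_0,\Lambda')\ge u_0^2$ for all $\Lambda'\in\mathcal F$. Approximating $\Lambda_0$, we find $\Lambda\in\mathcal F$ with
$$(\Lambda,\Lambda')\ge(u_0-\delta)\|\Lambda\|\qquad\text{for all }\Lambda'\in\mathcal F.\tag{6.14}$$
In the two zones respectively, define
$$t(y)=\frac12\int\big(\langle\varphi,y\rangle^2-\|\varphi\|_2^2\big)d\Lambda,\qquad t(y)=\int\big(e^{-\|\varphi\|_2^2/2}\cosh\langle\varphi,y\rangle-1\big)d\Lambda,$$
and put
$$T=\frac{\ell^d}{\sqrt n\,\|\Lambda\|}\sum_Bt(y_B).$$
Under the null hypothesis, $t(y_B)$ has mean zero, variance $\ell^{-d}\|\Lambda\|^2$ and all moments. Thus $T$ is asymptotically standard normal.

The function $t$ is even and convex in finitely many Gaussian coordinates. By Anderson's inequality [2], a shift cannot increase the centered Gaussian measure of a symmetric convex set. So replacing $\varphi_B$ by zero for $B\notin\mathcal G$ makes $T$ stochastically smaller. Make this replacement.

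The mean of $t$ at the signal $z\tilde\varphi$ is $z^2\int F(\langle\varphi,\tilde\varphi\rangle)\Lambda(d\varphi)$, and $z^2v=\kappa\sqrt n$. By (6.14),
$$ET=\kappa\big((\Lambda,\Lambda_h)/\|\Lambda\|+o(1)\big)\ge\kappa\big(u_0-\delta+o(1)\big).\tag{6.15}$$
The remaining signals are uniformly bounded, so the third moments of $t(y_B)$ are too. Also $\operatorname{Var}T\to1$, because $z\to0$ in the dense zone and $\#\mathcal G=o(n)$ in the sparse zone. These statements are uniform in $h$.

For $\kappa=1$, the main test rejects when $T>H^{(\alpha-2\delta)}$. By the Berry–Esseen theorem, the combined test has size at most $\alpha$ for large $N$, and type II error at most
$$\Phi\big(H^{(\alpha-2\delta)}-u_0+\delta\big)+\delta+o(1).$$
Let $\delta\to0$ and use (6.13). With Section 6.2, this proves the first relation in (2.3). The second follows by minimizing over $\alpha$.

*Degenerate zone.* Let $a>K$. Here $v=1$ and $p\vartheta>q$. By (4.3) and (6.11),
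$$(a-\delta)^p\le K^p\max_B\|\varphi_B\|_2^{p(1-\vartheta)}\sum_{B\in\mathcal G}\|Q\varphi_B\|_q^{p\vartheta}\le K^p(1+\delta)^{p\vartheta}\max_B\|\varphi_B\|_2^{p(1-\vartheta)}.$$
So there is $c>0$ such that, for small $\delta$, some block has $\|\varphi_B\|_2\ge1+2c$.

Let $Y$ denote the rescaled data, with no noise added. The main test rejects when $\max_B\|\chi_B\Pi Y\|_2>(1+c)z$. The norm of the noise term in each block has bounded mean, and is a $(1+o(1))$-Lipschitz function of white noise. Gaussian concentration shows that the size is at most $n^{1-(1+c)^2+o(1)}$ and that the power tends to one. Since $\delta$ is arbitrary, Theorem 4.1 is proved. ∎

### 6.6. Proof of Theorem 5.1

Now $\kappa=u_\varepsilon^{\rm ad}$. By (6.2), $U(s)$ is an infimum of continuous functions of $s$, so it is upper semicontinuous. Similarly, $K(s)$ is lower semicontinuous.

(a) An upper semicontinuous function has a dense set of continuity points. Choose one, $s_0$, in the interior of $\Sigma$. By the assumption, there is $a$ with $U(s_0)a^{\rho(s_0)}<1$ that bounds the rescaled radii from above for $s$ near $s_0$. Apply the construction of Section 6.2 at $s_0$, with $u<1$. Its strict constraints remain valid for $s$ near $s_0$.

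Since $\log N(s)\sim\log\varepsilon^{-1}/\sigma_1(s)$, we can choose $J\asymp\log\varepsilon^{-1}/\log\log\varepsilon^{-1}$ such values of $s$ whose scales $N(s)$ differ by factors of at least $\log^3\varepsilon^{-1}$. The filtered signals then occupy disjoint frequency bands. The mixture of these $J$ priors can therefore be simulated from $J$ independent block experiments, exactly one of which contains a signal.

Let $\mathcal L_i$ be their likelihood ratios. For $x>-1$,
$$(1+x)\log(1+x)\le x+x^2/2+C|x|^3,\qquad (1+x)\log^2(1+x)\le x^2 .$$
Thus, under $\mathbb P_i$, $\log\mathcal L_i$ has mean at most $\kappa^2(u^2+o(1))/2$ and variance $O(\kappa^2)$, uniformly in $i$. As $\log J\sim\kappa^2/2$ and $u<1$, inequality (6.7) proves (a).

(b) Fix $s_0\in\Sigma$. By upper semicontinuity, there are $c>0$ and $a$ with $U(s_0)a^{\rho(s_0)}>1+2c$, such that $a$ bounds the rescaled radii from below for $s$ near $s_0$.

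The choices in Lemmas 6.2 and 6.3 depend only on strict inequalities between exponents, and on bounds for finitely many derivatives of the symbols and their reciprocals on the unit sphere. They can therefore be made the same for all $s$ near $s_0$. Also, $\|Q_s\varphi-Q_{s_0}\varphi\|_q\to0$ as $s\to s_0$, uniformly over functions with fixed support and bounded $C^D$-norm. This follows by summing Littlewood–Paley pieces. So, in a smaller neighborhood, $\Lambda_h$ belongs to the set $\mathcal F$ defined at $s_0$ with $2\delta$ in place of $\delta$. One measure $\Lambda$ thus serves the entire neighborhood, and only $N$ is unknown.

Let $N$ run through a grid of multiples of $\ell$ that covers the relevant scales, with consecutive ratios $1+(1+o(1))/\kappa$. The grid has $O(\kappa\log\varepsilon^{-1})$ points, all lying between two positive powers of $1/\varepsilon$. At each point, apply $\psi_0$ and the test $T>(1+c)\kappa$.

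By the Berry–Esseen theorem, each main test has size $O((\log\varepsilon^{-1})^{-(1+c)^2})$. For $\psi_0$, apply the same theorem to (6.10) when $|j|\le\frac12\log_2N$, and Chebyshev's inequality otherwise. Its size is $O((\log\varepsilon^{-1})^{-2})$ for large $M_1$. The total size therefore tends to zero.

By (6.13), (6.15) and Chebyshev's inequality, the type II error is at most $\delta+o(1)$ for small $\delta$. Cover $\Sigma$ by finitely many such neighborhoods, combine the tests, and let $\delta\to0$.

(c) Repeat the argument for (b), using lower semicontinuity of $K$ and the tests for the degenerate zone. Their sizes are bounded by negative powers of $n$, so the thresholds need not be raised. ∎
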